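\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\as}{\alpha_s}
\newcommand{\Mb}{M_b^{(N)}}
\newcommand{\Sb}{S_b^{(N)}}
\newcommand{\TT}{\mathbf T_i\!\cdot\!\mathbf T_j}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}

\title{Lund-tree shapes at NNLL for any number of jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lund-Tree Shapes (LTS) are defined for any jet multiplicity, but their next-to-next-to-leading-logarithmic (NNLL) resummation is known only for processes with two QCD legs. We derive it for an arbitrary number of massless legs, for both the sum and the maximum observables, and for every angular exponent $b>-1$. The cross section is a product of two-leg factors, each taken at its own hard scale, and a single-logarithmic colour matrix. The logarithm of the observable is piecewise harmonic on the celestial sphere, which reduces the new one-loop soft correction to one-dimensional integrals along the boundaries drawn by the clustering. We work it out for three-jet events and for colour-singlet plus jet production, with exact dependence on the jet radius. For $ee$ and $ep$ collisions the result is complete at NNLL with full colour. For $pp$ collisions it omits Glauber-induced coherence violation, as the two-leg result does, and we determine how the leading omitted term depends on $b$.
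\end{abstract}

\section{Introduction}

Precise predictions for multi-jet final states rely on variables that tell an $N$-jet event from an $(N+1)$-jet one. Such variables define jet vetoes, slice the phase space of fixed-order calculations and steer their matching to parton showers. Each of these uses calls for control of large logarithms beyond next-to-leading-logarithmic (NLL) order.

Van Beekveld et al.~\cite{LTS} proposed the Lund-Tree Shapes $\Mb$ and $\Sb$ for this purpose, building on Refs.~\cite{LJP,PanScales}. They defined them for every $N$ and resummed them at NNLL for $N=2$ in $ee$, $N=1$ in $ep$ and $N=0$ in $pp$ collisions. Later work has treated massive quarks at NLL~\cite{massive}, and the three-loop rapidity anomalous dimension of the closely related zero-jet veto has been computed~\cite{veto3}. For three or more legs, the best accuracy available for the LTS is, to our knowledge, the NLL accuracy of the general formalism of Ref.~\cite{CAESAR}.

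Multi-leg resummations at NNLL or beyond exist for other observables, such as jettiness~\cite{Njettiness,tau1}, three-jet event shapes~\cite{ARES3} and azimuthal decorrelations~\cite{Fu}. Resolution variables read off a clustering sequence are less advanced. The two-jet rate is known at NNLL~\cite{y23} and higher Durham resolutions at NLL~\cite{Durham}, while $k_t$-like multi-jet variables have been developed for fixed-order slicing~\cite{Haag,ktness}.

In this article we obtain the NNLL resummation of the LTS for all $N$. The result is Eq.~\eqref{eq:master}, with the soft coefficients in Eq.~\eqref{eq:contour}. Its only process-dependent input is the Born amplitude with its one-loop correction. We work in pure QCD, at leading power, with well-separated hard partons and a jet radius of order one.

Sec.~\ref{sec:IR} establishes how the observables respond to any number of soft and collinear emissions. Sec.~\ref{sec:res} derives the resummation, applies it to each collider and presents analytic checks. Our conclusions are in Sec.~\ref{sec:concl}, and the appendix collects the single-leg ingredients.

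\section{Infrared structure of the LTS}
\label{sec:IR}

We use the definitions of Ref.~\cite{LTS}, with four-momentum recombination, and set $c=b/(1+b)$. The argument is given in full for lepton collisions and then adapted to hadron beams.

\subsection{Lepton-lepton collisions}
\label{sec:ee}

In the centre-of-mass frame, with total energy $Q$, one merges the two pseudo-jets closest in angle until two jets remain. A node of the resulting tree, with opening angle $\theta_B$ and softer branch $B$, has the value
\begin{equation}\label{eq:vB}
v_B=\frac{E_B}{Q}\sin\theta_B\,e^{-b|\eta_B|},\qquad \eta_B=-\ln\tan\frac{\theta_B}{2}.
\end{equation}
The list $\cI_2$ holds the nodes met by following the harder branch from each jet. To pass from $\cI_{N-1}$ to $\cI_N$ one \emph{opens} the node with the largest $v_B$: it is replaced by the nodes met by following the harder branch from $B$. Then
\begin{equation}\label{eq:def}
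\Mb=\max_{B\in\cI_N}v_B,\qquad \Sb=\sum_{B\in\cI_N}v_B .
\end{equation}

\paragraph{A bound for any number of emissions.}
Consider an event with $n$ particles. Following the harder branch to its end, from the two jets and from the $N-2$ opened branches, selects $N$ particles, which we call leaves. Any other particle $a$ lies in the softer branch $B$ of exactly one node of $\cI_N$. Let $\theta_a$ be its angle to the nearest leaf. We claim that
\begin{equation}\label{eq:angles}
2^{-n}\theta_B\le\theta_a\le2^n\theta_B .
\end{equation}

In a step of angle $\theta$, the new direction lies on the arc between its parents. It is therefore within $\theta$ of both and within $\theta/2$ of one. All other separations were at least $\theta$, so the next step has an angle of at least $\theta/2$. The angles of the node and of all earlier steps thus add up to at most $(1+2+\dots+2^{n-3})\theta_B$. By the triangle inequality, this sum bounds the angle between $a$ and the leaf in the harder branch of the node, which proves the upper bound.

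For the lower bound, take any leaf and follow the two pseudo-jets that contain it and $a$. A step moves one of them by no more than the smallest current angle, so their separation at most doubles. Just before the node they are still distinct, and hence at least $\theta_B$ apart. Their initial separation was therefore at least $2^{-n}\theta_B$.

Among three directions, two are always within $2\pi/3$ of each other. Hence $\theta_B\le2\pi/3$, and $v_B$ equals $E_B\theta_B^{1+b}/Q$ up to a factor bounded above and below. Since $\max_{a\in B}E_a\le E_B\le n\max_{a\in B}E_a$, we obtain
\begin{equation}\label{eq:bound}
\frac{\mathcal A}{C}\le\Mb\le\Sb\le C\mathcal A,\qquad
\mathcal A=\max_a\frac{E_a\theta_a^{1+b}}{Q},
\end{equation}
where $C$ depends only on $n$ and $b$.

At every perturbative order, a cut $v\ll1$ therefore constrains $E\theta^{1+b}$ for every particle, and no emission can be hidden by the clustering. All wide-angle radiation is cut at the same parametric scale, so the hierarchy that produces non-global logarithms~\cite{NGL} is absent. The relevant modes are soft, with $E\sim vQ$, and collinear, with $E\sim Q$ and $\theta\sim v^{1/(1+b)}$.

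\paragraph{Separation into sectors.}
Give the particles these scalings around $N$ Born momenta $p_\ell$, and let $v\to0$. We disregard the Born configurations, of measure zero, in which the algorithm meets a tie. Angles within a collinear sector vanish while all others stay finite. Each sector is thus clustered first, exactly as it would be in isolation. The soft particles then merge with each other or with the hard pseudo-jets, whose momenta they change only by $\mathcal O(vQ)$.

The $N-2$ nodes that join different Born partons have $v_B=\mathcal O(1)$, and all others have $v_B=\mathcal O(v)$. The recursion therefore opens precisely the former. Consequently $\cI_N$ is a disjoint union of one list for each leg and one soft list. The soft list depends on the collinear particles only through the $p_\ell$. A collinear list involves only relative angles, so it is insensitive to soft recoil.

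In the sector of leg $\ell$, with $z=E_B/E_\ell$ and $k_t=E_B\theta_B$, Eq.~\eqref{eq:vB} becomes
\begin{equation}\label{eq:Ql}
v_B=z^{-b}\left(\frac{k_t}{Q_\ell}\right)^{1+b},\qquad Q_\ell^{1+b}=Q\,(2E_\ell)^b .
\end{equation}
The variables $z$ and $k_t$, and the ordering of small angles, are invariant under boosts along the leg. The rest of the event thus enters only through the \emph{leg scale} $Q_\ell$.

\paragraph{A single soft gluon.}
Let $\theta^{(1)},\dots,\theta^{(N-2)}$ be the successive clustering angles of the Born event, and set $\theta^{(N-1)}=\pi$. A soft gluon is absorbed at the first stage $k$ at which its nearest hard pseudo-jet $A$ is closer than $\theta^{(k)}$. This rule divides the sphere into \emph{cells}, each with an axis $A$, which need not be a Born parton. The hard three-momenta sum to zero at each stage, so the angle $\theta_A$ to the axis is at most $\pi/2$. For a gluon of energy $\omega$ the observable is $V=\omega\,e^{u}/Q$, where in the cell of $A$
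\begin{equation}\label{eq:uee}
u=u_A=\ln2+(1+b)\ln\sin\frac{\theta_A}{2}+(1-b)\ln\cos\frac{\theta_A}{2}.
\end{equation}

\subsection{Hadron-hadron collisions}

The initial list $\cI_0$ now consists of the Cambridge/Aachen jets of radius $R$, with $v_B=p_{t,B}\,e^{-b|y_B|}/Q$, where $Q$ is a hard scale. A node inside an opened jet $J$ has $v_B=p_{t,B}(\Delta R_B/R)^{1+b}e^{-b|y_J|}/Q$. We take $R\le\pi/2$ and require the Born partons to form distinct jets.

In a step of distance $\Delta$, the new pseudo-jet lies in the $(y,\phi)$ rectangle spanned by its parents. It is within $\Delta$ of both and within $\Delta/\sqrt2$ of one, so the next step has a distance larger than $\Delta/4$. For nodes inside a jet, Eq.~\eqref{eq:angles} then holds with $2^n\to4^n$. The constituents of an unopened jet are within $nR$ of its axis and at least $2^{-n}R$ from every leaf. Finally, for $R\le\pi/2$ a merged $p_t$ is at least that of either parent. Eq.~\eqref{eq:bound} follows, with an $R$-dependent constant and
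\begin{equation}
\mathcal A=\max_a\frac{p_{t,a}}{Q}e^{-b|y_a|}\min(1,\Delta R_a)^{1+b},
\end{equation}
where $\Delta R_a$ is the distance to the nearest leaf. The separation into sectors is unchanged, since beam-collinear particles recede to infinite rapidity as $v\to0$.

For the beams, Eq.~\eqref{eq:Ql} holds with $E_\ell$ the energy of the incoming Born parton, and with $k_t^{1+b}\to k_tm_t^b$ for a massive jet. For a final-state leg it holds with
\begin{equation}\label{eq:QJ}
Q_J^{1+b}=Q\,p_{t,J}^{\,b}\,R^{1+b}e^{b|y_J|},
\end{equation}
and the clustering near the leg is that of lepton collisions. A soft gluon has $u=\ln(k_t/\omega)+\tilde u$, where
\begin{equation}\label{eq:upp}
\tilde u=\begin{cases}(1+b)\ln(\Delta R_J/R)-b|y_J| &\text{if the nearest jet $J$ has }\Delta R_J<R,\\ -b|y|&\text{otherwise.}\end{cases}
\end{equation}

Ref.~\cite{LTS} showed the absence of non-global logarithms for two strongly ordered gluons, and argued for all orders from the uniform scaling of the observable. Eq.~\eqref{eq:bound} proves that scaling property.

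\subsection{Lepton-hadron collisions}

In deep inelastic scattering (DIS) one clusters by angle in the Breit frame, and $Q$ is the photon virtuality. The beam acts as a pseudo-jet that never moves, and we count it as a leaf. The jet with the largest scalar product with the proton momentum is opened first. The arguments of Sec.~\ref{sec:ee} carry over, except that the very last clustering angle can exceed $2\pi/3$, and $\theta_A$ can exceed $\pi/2$. Where $\theta_A>\pi/2$, we use Eq.~\eqref{eq:uee} with the opposite axis.

If all hard jets join the beam early enough, the direction opposite to the beam is assigned to the beam, and $V$ vanishes there. No hard parton points in that direction. A gluon with $\omega\gg vQ$ evades the cut only in a solid angle of order $(vQ/\omega)^{2/(1+b)}$, so its energy integral converges at $\omega\sim vQ$ and no new scale appears.

\section{Resummation to NNLL for the multi-leg case}
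\label{sec:res}

Let $\Sigma(v)$ be the cumulative cross section for fixed Born kinematics and flavours, and let $L=\ln(1/v)$. By NNLL we mean a relative error $\mathcal O(\as^2)$ at fixed $\as L$. For $\Mb$ we set $\hat\Sigma(L)=\Sigma(v)$. For $\Sb$ we use the Laplace transform,
\begin{equation}\label{eq:laplace}
\hat\Sigma(L)=\int d\sigma\,\exp\big(-e^{L-\gamma_E}\Sb\big),\qquad
\Sigma=\cF(-\partial_L)\hat\Sigma,\qquad \cF(x)=\frac{e^{-\gamma_Ex}}{\Gamma(1+x)} .
\end{equation}
The inversion formula is verified on $\Sigma=v^x$, which generates all powers of $L$. We also define
\begin{equation}
\delta_\ell=\ln\frac{Q_\ell}{Q},\qquad \xi_{ij}=\ln\frac{2p_i\cdot p_j}{Q_iQ_j}.
\end{equation}

\subsection{The master formula}

We use three published results. The first is the leading-power factorisation of amplitudes into hard, collinear and soft parts~\cite{SCET,FS}, combined with the expansion by regions~\cite{regions}. With two incoming partons this factorisation neglects Glauber effects~\cite{CdFR}, to which we return in Sec.~\ref{sec:CVL}. By Sec.~\ref{sec:IR}, the weight that defines $\hat\Sigma$ is a product over sectors. Hence
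\begin{equation}\label{eq:fact}
\hat\Sigma=\langle\cM(\mu)|\,\mathbf S(\mu)\,|\cM(\mu)\rangle\prod_\ell J_\ell(\mu).
\end{equation}
Here $|\cM\rangle$ is the amplitude with its infrared poles subtracted in the $\overline{\rm MS}$ scheme, normalised so that its tree-level square is the partonic Born cross section. The soft function $\mathbf S$ is a colour matrix, and $J_\ell$ is a jet or beam function. The $J_\ell$ are diagonal in helicity, because the collinear measurement is invariant under rotations about the leg.

The second result is the two-leg resummation of Ref.~\cite{LTS}. By Eq.~\eqref{eq:Ql}, $J_\ell$ is also the collinear function of a two-leg process with hard scale $Q_\ell$, measured in its centre-of-mass frame. Let $S_\ell$ be the soft function of that process, and define\footnote{For the DIS beam, $\sqrt{S_\ell}$ stands for the $N=1$ DIS soft function divided by the square root of the $ee$ one. At one loop this makes no difference.}
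\begin{equation}
\cK_\ell=J_\ell\sqrt{S_\ell},\qquad \mathbf W=\mathbf S\Big/\prod_\ell\sqrt{S_\ell}.
\end{equation}
A two-leg cross section is its squared amplitude times two factors $\cK_\ell$. These \emph{leg factors} are therefore known at NNLL, and we give them in Eq.~\eqref{eq:K}. At $b=0$ the functions $J_\ell$ and $\mathbf S$ need a rapidity regulator. It drops out of $\cK_\ell$, and then also out of $\mathbf W$, since $\hat\Sigma$ is finite for any hard amplitude.

The third result is the evolution of massless amplitudes~\cite{ADS,BN,GM}. Through two loops,
\begin{equation}\label{eq:dipole}
\frac{d|\cM\rangle}{d\ln\mu}=\bigg[\Gamma_c\sum_{i<j}\TT\Big(\ln\frac{\mu^2}{2p_i\cdot p_j}+i\pi\vartheta_{ij}\Big)+\sum_\ell\gamma^\ell\bigg]|\cM\rangle .
\end{equation}
Here $\Gamma_c=\frac{\as}{\pi}\big(1+\frac{\as}{2\pi}K^{(1)}\big)$, and $\gamma^\ell=\frac{\as}{2\pi}\gamma_\ell^{(0)}+\dots$ depends only on the flavour of the leg. We set $\vartheta_{ij}=1$ if both legs are incoming or both outgoing, and $\vartheta_{ij}=0$ otherwise. Colour conservation, $\sum_{j\ne i}\TT=-C_i$, turns the square bracket into
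\begin{equation}\label{eq:D}
\Gamma_c\,\mathbf D+\sum_\ell\Big(\gamma^\ell-C_\ell\Gamma_c\ln\frac{\mu}{Q_\ell}\Big),\qquad
\mathbf D=-\sum_{i<j}\TT\,(\xi_{ij}-i\pi\vartheta_{ij}).
\end{equation}
In a two-leg reference process $\xi=0$, and its cross section does not depend on $\mu$. Therefore
\begin{equation}\label{eq:KRG}
\frac{d\ln\cK_\ell}{d\ln\mu}=-2\Big(\gamma^\ell-C_\ell\Gamma_c\ln\frac{\mu}{Q_\ell}\Big).
\end{equation}
This cancels the sum over legs in Eq.~\eqref{eq:D}, and likewise the three-loop cusp logarithm. The remaining three-loop terms carry no logarithm of $\mu$ and first matter at N$^3$LL. Only $\Gamma_c\mathbf D$ is left to drive the evolution.

The soft measurement is homogeneous in the soft momenta and the $Q_\ell/Q$ are of order one, so the only scale in $\mathbf W$ is $Qe^{-L}$. At that scale its two-loop term is also N$^3$LL. We evaluate Eq.~\eqref{eq:fact} at $\mu=Qe^{-L}$ and evolve the amplitude and the leg factors from $\mu=Q$. This gives
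\begin{equation}\label{eq:master}
\hat\Sigma=\langle\cM(Q)|\,e^{-t\mathbf D^\dagger}\bigg[1-\frac{2\as(Qe^{-L})}{\pi}\sum_{i<j}\TT\,w_{ij}\bigg]e^{-t\mathbf D}\,|\cM(Q)\rangle\prod_\ell\cK_\ell(Q),
\end{equation}
where $t=\int_{Qe^{-L}}^{Q}\Gamma_c\,d\mu/\mu$ and $\cM$ is needed at one loop. The bracket is $\mathbf W$ at one loop, and its coefficients $w_{ij}$ are computed below.

For $\Mb$ this is the final result. For $\Sb$ we expand $\cF(-\partial_L)$ about $\cR'=\sum_\ell\cR'_\ell$, given in Eq.~\eqref{eq:Rp}. With $\cR'$ held constant, $(\partial_L+\cR')^2\hat\Sigma=-\cR''\hat\Sigma$ up to $\mathcal O(\as^2)\hat\Sigma$, and higher powers are negligible. Writing $\Psi=\psi(1+\cR')+\gamma_E$, we find
\begin{equation}\label{eq:Sdirect}
\Sigma=\cF(\cR')\Big\{1+\Psi\,(\partial_L+\cR')-\frac{\cR''}{2}\big[\Psi^2-\psi'(1+\cR')\big]\Big\}\hat\Sigma .
\end{equation}
The derivative also acts on the colour evolution and on the parton densities.

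Colour evolution of this type goes back to Ref.~\cite{KOS}. Normalising each leg to a two-leg process is an established device for amplitudes~\cite{STY} and for transverse-momentum resummation with coloured final states~\cite{CGT}; see also Ref.~\cite{Haag}. For the LTS it shows that all multiple-emission clustering effects at NNLL are those of the two-leg problem.

\subsection{The wide-angle soft correction}

For the dipole $(ij)$ we describe the gluon momentum $k$ by its azimuth $\varphi$ in the dipole frame and by
\begin{equation}\label{eq:eta}
\kappa^2=\frac{2(p_i\cdot k)(p_j\cdot k)}{p_i\cdot p_j},\qquad
\eta=\eta_{ij}=\frac12\ln\frac{Q_i\,p_j\cdot k}{Q_j\,p_i\cdot k}.
\end{equation}
We write $V=\kappa\,e^{h}/Q$, so that $h=u-\ln(\kappa/\omega)$ depends only on the direction of $k$. In $4-2\epsilon$ dimensions the dipole contributes $-\frac{2\as}{\pi}\TT$ times
\begin{equation}\label{eq:bare}
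\mathcal N_\epsilon\int d\eta\,\Big\langle\int\frac{d\kappa}{\kappa}\Big(\frac\mu\kappa\Big)^{2\epsilon}\Theta(v-V)\Big\rangle
=-\frac{\mathcal N_\epsilon}{2\epsilon}\int d\eta\,\Big\langle\Big(\frac{\mu\,e^{h}}{Qv}\Big)^{2\epsilon}\Big\rangle
\end{equation}
to $\mathbf S$. Here $\mathcal N_\epsilon=e^{\epsilon\gamma_E}/\Gamma(1-\epsilon)$, and the brackets average over transverse directions. The Laplace weight changes this only by a factor $1+\mathcal O(\epsilon^2)$.

Near leg $i$ the momentum fraction is $z=\kappa\,e^{\eta-\xi/2}/Q_i$, with $\xi=\xi_{ij}$. By Eq.~\eqref{eq:Ql}, $h$ approaches
\begin{equation}
h_i=-b\,(\eta-\xi/2)-\delta_i\quad(\eta\to+\infty),\qquad
h_j=b\,(\eta+\xi/2)-\delta_j\quad(\eta\to-\infty),
\end{equation}
with exponentially small corrections. The one-loop term of $\sqrt{S_i}$ is Eq.~\eqref{eq:bare} with $h\to h_i$, integrated over $\eta>\xi/2$, with colour factor $C_i$. Colour conservation lets us subtract it dipole by dipole. The subtracted integral converges at large $|\eta|$ and can be expanded in $\epsilon$. It equals $-\xi/(2\epsilon)+\xi\ln(Qv/\mu)+w_{ij}$, where
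\begin{equation}\label{eq:area}
w_{ij}=-\int\frac{d\eta\,d\varphi}{2\pi}\Big[h-h_i\,\Theta(\eta-\xi/2)-h_j\,\Theta(-\eta-\xi/2)\Big].
\end{equation}
The logarithm agrees with the evolution generated by $\mathbf D$.

The area integral can be removed. On the unit sphere, $\nabla^2\ln\sin(\theta/2)=\nabla^2\ln\cos(\theta/2)=-1/2$ away from the poles. Eq.~\eqref{eq:uee} therefore gives $\nabla^2u=-1$ in every cell, whatever the value of $b$. The same holds for Eq.~\eqref{eq:upp}, because $\nabla^2\ln(k_t/\omega)=-1$ and $\tilde u$ is piecewise harmonic in the conformal coordinates $(y,\phi)$. Moreover $\kappa/\omega\propto\sin(\theta_i/2)\sin(\theta_j/2)$, so $\nabla^2\ln(\kappa/\omega)=-1$ too. Hence $h$ is harmonic in every cell, apart from a singularity $(1+b)\ln\theta_m$ at each leg $m\ne i,j$.

The coordinates $(\eta,\varphi)$ are also conformal, and in them $\nabla^2(\eta^2/2)=1$. We apply Green's second identity to $h$ and $\eta^2/2$ in each cell, with $|\eta|<Y$ and with small discs around the other legs removed. Let $\nu$ be the unit normal to an arc between two cells. Let $[u]$ be the expression for $u$ in the cell that $\nu$ leaves, minus that in the cell it enters. Then
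\begin{equation}
\begin{split}
\int_{-Y}^{Y}\frac{d\eta\,d\varphi}{2\pi}\,h={}&\Big[\eta\langle h\rangle-\frac{\eta^2}{2}\partial_\eta\langle h\rangle\Big]_{-Y}^{Y}
+\frac{1+b}{2}\sum_{m\ne i,j}\eta^2(p_m)\\
&+\sum_{\rm arcs}\int\frac{ds}{4\pi}\big([u]\,\partial_\nu\eta^2-\eta^2\partial_\nu[u]\big).
\end{split}
\end{equation}
At large $Y$ the first term is $-bY^2+b\xi Y-(\delta_i+\delta_j)Y$. The functions $h_i$ and $h_j$ in Eq.~\eqref{eq:area} integrate to $-b(Y-\xi/2)^2-(\delta_i+\delta_j)(Y-\xi/2)$. The cutoff cancels in the difference, and we arrive at
\begin{equation}\label{eq:contour}
\begin{split}
w_{ij}={}&-\frac b4\xi_{ij}^2+\frac{\delta_i+\delta_j}{2}\,\xi_{ij}-\frac{1+b}{2}\sum_{m\ne i,j}\eta_{ij}^2(p_m)\\
&+\sum_{\rm arcs}\int\frac{ds}{4\pi}\big(\eta_{ij}^2\,\partial_\nu[u]-[u]\,\partial_\nu\eta_{ij}^2\big).
\end{split}
\end{equation}
The combination $ds\,\partial_\nu$ is conformally invariant, so it may be evaluated on the sphere or in the $(y,\phi)$ plane. The arcs and the jumps $[u]$ are common to all dipoles. They stay away from the Born partons, so the integrands are bounded elementary functions. Eq.~\eqref{eq:contour} holds for both observables, every $N$ and all three colliders.

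One-loop multi-leg soft functions are commonly split into hemisphere terms and an integral over the remaining angular regions~\cite{JSTW,KWZ,generic}. Eq.~\eqref{eq:area} follows that approach. The reduction to Eq.~\eqref{eq:contour} rests on the harmonic property of $h$.

\subsection{$N\ge3$ at lepton colliders and $N\ge2$ in DIS}

With $x_\ell=2E_\ell/Q$ we have $\delta_\ell=c\ln x_\ell$ and
\begin{equation}
\xi_{ij}=\ln\sin^2\frac{\theta_{ij}}2+\frac{\ln (x_ix_j)}{1+b},\qquad
\eta_{ij}=\ln\frac{\sin(\theta_j/2)}{\sin(\theta_i/2)}+\frac{\ln(x_j/x_i)}{2(1+b)} .
\end{equation}
Arcs are of two kinds. On a circle of radius $\theta^{(k)}$ around an axis $A$, bordering the cell of $A'$, one has $[u]=u_A-u_{A'}$ and $\partial_\nu=\partial/\partial\theta_A$. On the bisector of two axes separated by an angle $2\alpha$, $[u]$ vanishes. If $s$ is measured from their midpoint, the angle $\theta$ to either axis obeys $\cos\theta=\cos\alpha\cos s$ and $\partial_\nu\theta=\pm\sin\alpha/\sin\theta$. A bisector therefore contributes
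\begin{equation}\label{eq:bisector}
\frac{\sin\alpha}{2\pi}\int ds\,\frac{b+\cos\theta}{\sin^2\theta}\,\eta_{ij}^2 .
\end{equation}
In DIS, when the direction opposite to the beam is assigned to the beam, $h$ has the same singularity there as at a leg. That direction must then be added to the sum over $m$ in Eq.~\eqref{eq:contour}.

For $e^+e^-\to q\bar qg$ the colour operators are numbers: $-\TT$ equals $C_F-C_A/2$ for the $q\bar q$ dipole and $C_A/2$ for the other two. Let partons 2 and 3 be the closest pair. The cell of each consists of the directions within $\theta_{23}$ of it for which it is the nearest parton. Everywhere else the axis is the nearer of $\pm\vec p_1$.

As an example, take the symmetric point $x_\ell=2/3$, where $\delta=c\ln(2/3)$ and $\xi=-\ln3-2\delta$. There are three bisectors, with $\alpha=\pi/3$ and $|s|\le\pi/2$. For the dipole $(12)$, $\eta$ vanishes at parton 3 and on the arc between 1 and 2. On the other two arcs, the substitution $\tan\varphi=\sqrt3\tan(s/2)$ gives
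\begin{equation}
|\eta|=\ln(2\cos\varphi),\qquad \frac{ds}{1-\cos\theta}=\frac{4\,d\varphi}{\sqrt3},\qquad \frac{1-\cos\theta}{1+\cos\theta}=\frac{3}{5+4\cos2\varphi}.
\end{equation}
Using $\int_0^{\pi/3}\ln^2(2\cos\varphi)\,d\varphi=\pi^3/108$, we obtain for all three dipoles
\begin{equation}\label{eq:mercedes}
w=-\frac b4\xi^2+\delta\,\xi+\frac{(1+b)\pi^2}{54}+\frac{6(b-1)}{\pi}\int_0^{\pi/3}d\varphi\,\frac{\ln^2(2\cos\varphi)}{5+4\cos2\varphi}.
\end{equation}

\subsection{$N\ge1$ at hadron colliders}

The arcs are now the jet boundaries and the part of the line $y=0$ outside the jets. When the jet discs $D_J$ do not overlap, it is convenient to write
\begin{equation}
\tilde u=\Big[-b|y|+(1+b)\sum_J\Theta_{D_J}\ln\frac{\Delta R_J}{R}\Big]+b\sum_J\Theta_{D_J}\,(|y|-|y_J|).
\end{equation}
The square bracket is continuous and has the right collinear limits, and we apply Eq.~\eqref{eq:contour} to it. We insert the last term in Eq.~\eqref{eq:area}, using $d\eta\,d\varphi=|\nabla\eta|^2dy\,d\phi$. With angle brackets now denoting averages over circles, the sum over arcs becomes
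\begin{equation}\label{eq:ppN}
b\,\langle\eta_{ij}^2\rangle_{y=0}+\sum_J\bigg[\frac{1+b}{2}\langle\eta_{ij}^2\rangle_{\partial D_J}
-b\int_{D_J}\frac{dy\,d\phi}{2\pi}\,(|y|-|y_J|)\,|\nabla\eta_{ij}|^2\bigg].
\end{equation}

We evaluate this for a colour singlet and one jet, where $-\TT=(C_i+C_j-C_k)/2$ and $k$ is the third leg. Let beam 1 point along $+z$ and take $y_J\ge0$. Define $\rho_{1,2}=\ln(2E_{1,2}/Q_{1,2})$, $\rho_J=\ln(p_{t,J}/Q_J)$ and $\zeta=y-y_J+i(\phi-\phi_J)$. Then
\begin{align}
\delta_{1,2}&=b\rho_{1,2}, &\delta_J&=b(\rho_J+y_J)+(1+b)\ln R,\notag\\
\xi_{12}&=\rho_1+\rho_2, &\eta_{12}&=y+\tfrac12(\rho_2-\rho_1),\\
\xi_{1J}&=\rho_1+\rho_J-y_J, &\eta_{1J}&=\ln|e^\zeta-1|+\tfrac12(\rho_J-\rho_1+y_J).\notag
\end{align}
The dipole $(2J)$ follows from the last line with $\rho_1\to\rho_2$, $y_J\to-y_J$ and $\zeta\to-\zeta$.

The averages follow from Parseval's identity. On the line $y=0$, $\ln|e^{\zeta}-1|$ has mean $0$ and $\ln|e^{-\zeta}-1|$ has mean $y_J$. Both have variance $\frac12{\rm Li}_2(e^{-2y_J})$. On the circle $|\zeta|=R$, the Taylor series of $\ln[(e^\zeta-1)/\zeta]$ shows that both have mean $\ln R$ and variance $\frac12\mathcal V(R)$. In terms of Bernoulli numbers,
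\begin{equation}
\mathcal V(R)=\sum_{k\ge1}\Big(\frac{B_k}{k\,k!}\Big)^2R^{2k}=\frac{R^2}{4}+\frac{R^4}{576}+\frac{R^8}{2880^2}+\dots,
\end{equation}
which converges for $R<2\pi$.

In the disc integral we write $|y|-y_J={\rm Re}\,\zeta+2|y|\,\Theta(-y)$. Here $|\nabla\eta_{1J}|=|1-e^{-\zeta}|^{-1}$, and
\begin{equation}
\frac1{1-e^{-\zeta}}=\frac1\zeta+\frac12+\frac{\zeta}{12}-\frac{\zeta^3}{720}+\dots
\end{equation}
The angular average with ${\rm Re}\,\zeta$ pairs consecutive powers, and only two such pairs exist. It equals $1/2+|\zeta|^2/24$ exactly, which integrates to $R^2/4+R^4/96$. The sign is reversed for $(2J)$, and the term vanishes for $(12)$. Collecting everything,
\begin{equation}\label{eq:Vj}
\begin{aligned}
w_{12}&=a_1+a_2+\frac{1+b}{4}R^2-b\,G_0,\\
w_{1J}&=a_1+a_J-b\,y_J^2-b\Big(\frac{R^2}{4}+\frac{R^4}{96}\Big)-b\,G_-,\\
w_{2J}&=a_2+a_J+b\Big(\frac{R^2}{4}+\frac{R^4}{96}\Big)-b\,G_+,
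\end{aligned}
\end{equation}
with $a_{1,2}=\frac b2\rho_{1,2}^2$ and
\begin{equation}
a_J=\frac b2\Big[(\rho_J+y_J)^2+{\rm Li}_2(e^{-2y_J})\Big]+(1+b)\Big[\rho_J\ln R+\frac12\ln^2R+\frac14\mathcal V(R)\Big].
\end{equation}
The $G$'s come from the part of the jet with $y<0$, and vanish for $y_J\ge R$. Otherwise, integrating over $|\phi-\phi_J|<\phi_x=\sqrt{R^2-x^2}$ at fixed $x=y_J-y$ leaves
\begin{equation}
\begin{aligned}
G_0&=\frac2\pi\int_{y_J}^R dx\,(x-y_J)\,\phi_x,\\
G_\pm&=\frac2\pi\int_{y_J}^R dx\,(x-y_J)\frac{e^{\pm x}}{\sinh x}\arctan\Big(\coth\frac x2\,\tan\frac{\phi_x}{2}\Big).
\end{aligned}
\end{equation}

\subsubsection{Coherence-violating effects}
\label{sec:CVL}

With two coloured beams, Glauber exchange adds colour-suppressed terms that are not contained in Eq.~\eqref{eq:fact}~\cite{BSZ,FH,BHNS}. For one-jettiness, Banfi, Forshaw and Holguin~\cite{BFH} found that these start at relative order $\as^4L^6$. In their $k_t$-ordered evolution, an allowed real gluon is followed by two Coulomb exchanges and by a vetoed gluon at smaller rapidity.

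Within that framework the dependence on $b$ is a matter of phase space. For $b>0$, a real gluon at $\tau=\ln(k_t/Qv)$ is allowed for $\tau/b<y<L-\tau$. The three softer exchanges have $0<\tau'<\tau$, and the vetoed one spans a rapidity range $\tau'/b$. Together they give $\tau^4/b$, times a coefficient that does not depend on $b$. The leading term is thus proportional to
\begin{equation}
\frac1b\int_0^{cL}d\tau\Big(L-\frac\tau c\Big)\tau^4=\frac{b^4L^6}{30(1+b)^5}.
\end{equation}
For $M_b^{(1)}$ and $S_b^{(1)}$ it is $32b^4/(1+b)^5$ times the one-jettiness term. For $b>0$, Eq.~\eqref{eq:master} therefore gives only the coherent part of the $pp$ cross section.

For $b\le0$ this term is absent, since a gluon that is softer and more central than an allowed one cannot be vetoed. The lowest-order analysis of Ref.~\cite{FH} then places coherence violation beyond NNLL, but we have no all-order proof of this. With lepton beams, analogous terms require additional QED splittings~\cite{HS}, which lie outside our scope.

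\subsection{Analytic validation}

All the checks below are analytic. We have not compared with numerical fixed-order codes.

\paragraph{Frame dependence for two legs.}
Consider a colour singlet of mass $Q$ and rapidity $y_F$, with the observable defined in the laboratory frame. Then $\delta_{1,2}=\pm cy_F$ and $\xi_{12}=0$. The only arc is $y=0$, which gives $w_{12}=c^2y_F^2/b$. Terms odd in $\delta_\ell$ cancel between the legs, except in the parton densities, which are evaluated at $Qe^{(-L\pm by_F)/(1+b)}$. With $\mu_c=Qv^{1/(1+b)}$, Eq.~\eqref{eq:R} gives, to the accuracy needed,
\begin{equation}
\frac{\partial^2\cR_\ell}{\partial\delta_\ell^2}=\frac{2C_\ell}{\pi}\Big[\as(Q)+\frac{\as(Qv)}{b}-\frac{\as(\mu_c)}{c}\Big].
\end{equation}
In Eq.~\eqref{eq:master}, the first term cancels against the $\delta_\ell^2$ term of Eq.~\eqref{eq:K}, and the second against $w_{12}$. The relative correction left over is $2C_\ell\,c\,y_F^2\,\as(\mu_c)/\pi$. Both this term and the shifted scales agree with Ref.~\cite{LTS}, where they were found by a different method.

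\paragraph{The symmetric three-jet point.}
For $b=1$ we can integrate Eq.~\eqref{eq:area} directly. Assigning each gluon to the nearer of partons 1 and 2 gives $-\xi^2/4+\delta\,\xi$. With $r=e^{-|\eta|}$, the cell of parton 3 is $|\varphi|<\varphi_0$, where $2r\cos\varphi_0=1$. It adds
\begin{equation}
\frac2\pi\int_0^{\pi/3}d\varphi_0\,\tan\varphi_0\;I(\varphi_0),\qquad
I(\varphi_0)=\int_0^{\varphi_0}d\varphi\,\ln\frac{r^2}{1+r^2-2r\cos\varphi}.
\end{equation}
Differentiation gives $I'=4\varphi_0\tan\varphi_0$. Two integrations by parts then yield $\frac4\pi\int_0^{\pi/3}\ln^2(2\cos\varphi_0)\,d\varphi_0=\pi^2/27$, in agreement with Eq.~\eqref{eq:mercedes}.

\paragraph{Limits of the one-jet result.}
As $y_J\to0$ the line $y=0$ is not a boundary near the jet axis, so the term $b\,y_J\ln y_J$ from the dilogarithm in $a_J$ must be spurious. Indeed $G_\pm$ contains $y_J\ln y_J$ from small $x$, and the two cancel.

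For $b=0$ and $Q=p_{t,J}$ one has $\delta_J=-\rho_J=\ln R$. At $\mathcal O(\as)$ the $\ln^2R$ terms cancel between $\cK_J$ and $a_J$, leaving $\frac{\as}{\pi}\big(2C_JL+\gamma^{(0)}_J\big)\ln R$. This is minus the probability of a splitting at $R<\Delta R<1$ whose softer branch has a momentum fraction above $v$, as it should be.

\section{Conclusions}
\label{sec:concl}

We have extended the NNLL resummation of the Lund-Tree Shapes from two QCD legs to any number. The bound~\eqref{eq:bound} shows that the clustering introduces no new scale at any order. Each leg then contributes a two-leg factor at its own scale $Q_\ell$. The rest of the dependence on the event geometry lies in the colour matrix $\mathbf D$ and in the line integrals~\eqref{eq:contour}. For a colour singlet and one jet these reduce to Eq.~\eqref{eq:Vj}, which needs no integration when $b=0$ or $|y_J|\ge R$.

Expanded to second order, Eq.~\eqref{eq:master} supplies all the logarithmic terms needed to use the LTS as multi-jet slicing or matching variables. The two-loop constants remain to be computed. The resummation of coherence-violating terms in hadron collisions also remains open.

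\appendix
\section{The leg factors}

We restate here the two-leg result of Ref.~\cite{LTS}, which uses the radiator of Ref.~\cite{BEM}. Let $\mu_\ell=Q_\ell\,e^{-L/(1+b)}$, $\beta_0=(11C_A-2n_f)/(12\pi)$ and $\lambda=\as(Q)\beta_0L$. After evolving from $\mu=Q_\ell$ to $\mu=Q$ with Eq.~\eqref{eq:KRG}, a final-state leg has
\begin{equation}\label{eq:K}
\begin{split}
\cK_\ell(Q)=e^{-\cR_\ell}\bigg\{1&+\frac{\as(Q)}{2\pi}\Big[C_\ell\Big(\frac{\pi^2}{12}+2\delta_\ell^2\Big)+2\gamma_\ell^{(0)}\delta_\ell\Big]
+\frac{\as(\mu_\ell)}{2\pi}\Big(j_\ell-\frac{\pi^2}{6}C_\ell\Big)\\
&+\cR''_\ell\Big(\frac{\as(Q)L}{\pi}\chi_\ell-\frac{\pi^2}{12}\Theta_S\Big)\bigg\},
\end{split}
\end{equation}
where $\Theta_S=1$ for $\Sb$ and $\Theta_S=0$ for $\Mb$. For an incoming leg, one multiplies by the parton density $f_\ell$ at the scale $\mu_\ell$ and replaces $j_\ell f_\ell$ by $\sum_kC^{(1)}_{\ell k}\otimes f_k$. If $P^{(0)}+\epsilon P^{(\epsilon)}$ is the unregularised splitting function,
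\begin{equation}
C^{(1)}_{\ell k}(z)=-P^{(\epsilon)}_{\ell k}(z)+2c\,(1-z)P^{(0)}_{\ell k}(z)\bigg[\Big(\frac{\ln(1-z)}{1-z}\Big)_+-\frac{\ln z}{1-z}\bigg].
\end{equation}

In the notation of Ref.~\cite{LTS}, $j_\ell$ combines $C^{(1)}_{{\rm hc},\ell}$ with the recoil correction. The terms proportional to $\pi^2C_\ell$ account for $\delta g_3$ and for the shift of $\pi^2C_\ell/12$ per leg between $H^{(1)}$ and the $\overline{\rm MS}$ hard constant. For two legs, Eq.~\eqref{eq:Sdirect} and the $\Theta_S$ term regenerate the soft-collinear, hard-collinear and DGLAP corrections of that reference.

\subsection{The radiator}

With the coupling running at three loops,
\begin{equation}\label{eq:R}
\begin{split}
\cR_\ell={}&\frac{2C_\ell}{\pi}\int^{Q_\ell}\frac{dk_t}{k_t}\,\as^{\rm phys}(k_t)\int_0^{\ln(Q_\ell/k_t)}d\eta\;\Theta\big(k_te^{-b\eta}-Q_\ell e^{-L}\big)\\
&+\int_{\mu_\ell}^{Q_\ell}\frac{dk_t}{k_t}\frac{\as(k_t)}{\pi}\Big(\gamma_\ell^{(0)}+\frac{\as(k_t)}{2\pi}\gamma_\ell^{(1)}\Big),
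\end{split}
\end{equation}
where $\as^{\rm phys}=\as\big[1+\frac{\as}{2\pi}K^{(1)}+(\frac{\as}{2\pi})^2K^{(2)}\big]$. Its leading derivatives with respect to $L$ are
\begin{equation}\label{eq:Rp}
\cR'_\ell=\frac{C_\ell}{\pi b\beta_0}\ln\frac{1-2\lambda/(1+b)}{1-2\lambda},\qquad
\cR''_\ell=\frac{2C_\ell\,\as(Q)}{\pi(1-2\lambda)(1+b-2\lambda)},
\end{equation}
and $\cR''=\sum_\ell\cR''_\ell$. The constants are
\begin{align}
K^{(1)}&=C_A\big(\tfrac{67}{18}-\zeta_2\big)-\tfrac59n_f,\qquad \gamma_q^{(0)}=-\tfrac32C_F,\qquad\gamma_g^{(0)}=-2\pi\beta_0,\notag\\
K^{(2)}&=C_A^2\big(\tfrac{245}{24}-\tfrac{67}{9}\zeta_2+\tfrac{11}{6}\zeta_3+\tfrac{11}{5}\zeta_2^2\big)
+C_An_f\big(\tfrac{10}{9}\zeta_2-\tfrac{209}{108}-\tfrac73\zeta_3\big)\notag\\
&\quad+C_Fn_f\big(2\zeta_3-\tfrac{55}{24}\big)-\tfrac1{27}n_f^2+\tfrac{\pi\beta_0}{2}\big[C_A\big(\tfrac{808}{27}-28\zeta_3\big)-\tfrac{112}{27}n_f\big],\\
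\gamma_q^{(1)}&=-C_F^2\big(\tfrac38-\tfrac{\pi^2}{2}+6\zeta_3\big)-C_FC_A\big(\tfrac{17}{24}+\tfrac{11\pi^2}{18}-3\zeta_3\big)+C_Fn_f\big(\tfrac1{12}+\tfrac{\pi^2}{9}\big),\notag\\
\gamma_g^{(1)}&=-C_A^2\big(\tfrac83+3\zeta_3\big)+\tfrac12C_Fn_f+\tfrac23C_An_f.\notag
\end{align}

\subsection{The collinear constants}

We rederive the one-loop terms, which fixes the scheme in which they combine with $\cM$. For a splitting whose softer parton has fraction $z<1/2$, Eq.~\eqref{eq:Ql} limits the relative transverse momentum $z(1-z)E_\ell\theta$ to $\mu_\ell\,z^c(1-z)$. The bare one-loop jet function is therefore
\begin{equation}
-\frac{\as}{2\pi}\frac{\mathcal N_\epsilon}{\epsilon}\Big(\frac{\mu}{\mu_\ell}\Big)^{2\epsilon}\int_0^{1/2}dz\,\bar P_\ell(z)\,z^{-2c\epsilon}\,\bar z^{-2\epsilon},\qquad \bar z=1-z,
\end{equation}
with the symmetrised splitting functions
\begin{equation}
\bar P_q=C_F\Big(\frac{2}{z\bar z}-3-\epsilon\Big),\qquad
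\bar P_g=2C_A\Big(\frac1{z\bar z}-2+z\bar z\Big)+n_f\Big(1-\frac{2z\bar z}{1-\epsilon}\Big).
\end{equation}
The integral equals $-C_\ell/(c\epsilon)+\gamma_\ell^{(0)}-\epsilon j_\ell+\mathcal O(\epsilon^2)$, with
\begin{equation}
\begin{aligned}
j_q&=C_F\Big[\frac72+3c-\frac{\pi^2}{3}(1+c)\Big]+2(1-c)\gamma_q^{(0)}\ln2,\\
j_g&=C_A\Big[\frac{131+137c}{36}-\frac{\pi^2}{3}(1+c)\Big]-n_f\frac{17+29c}{36}+2(1-c)\gamma_g^{(0)}\ln2 .
\end{aligned}
\end{equation}
These agree with Ref.~\cite{LTS}. By Eq.~\eqref{eq:bare}, the one-loop term of $\sqrt{S_\ell}$ is $-\frac{\as}{2\pi}\frac{C_\ell\mathcal N_\epsilon}{b\epsilon^2}(\mu e^L/Q_\ell)^{2\epsilon}$. The finite part of the sum at $\mu=Q$ is
\begin{equation}
\frac{\as}{2\pi}\Big[2C_\ell\Big(\delta_\ell^2-\frac{L^2}{1+b}\Big)+2\gamma_\ell^{(0)}\Big(\delta_\ell-\frac{L}{1+b}\Big)+j_\ell-\frac{\pi^2}{12}C_\ell\Big].
\end{equation}
This is the expansion of Eq.~\eqref{eq:K} for $\Mb$, and it is regular at $b=0$.

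\subsection{The clustering and correlated corrections}

Consider two soft-collinear partons with transverse-momentum ratio $r$, separated by $\Delta\eta$ and $\Delta\phi$. Let $V$ be the observable for the pair, and $V_{\rm ind}$ the sum or maximum of the two individual values. Let $V_{\rm par}$ be $k_te^{-b|y|}/Q$ for their total momentum. Then
\begin{equation}
\chi_\ell=\int_0^\infty\frac{dr}{r}\int\frac{d\Delta\eta\,d\Delta\phi}{2\pi}\Big[C_\ell\ln\frac{V_{\rm ind}}{V}+\mathcal C\ln\frac{V_{\rm par}}{V}\Big].
\end{equation}
Here $\mathcal C$ is the correlated part of the double-soft squared amplitude~\cite{CG}, normalised so that independent emission has weight $C_\ell$. In the notation of Ref.~\cite{LTS},
\begin{equation}
\chi_\ell=C_\ell\langle\ln f_{\rm clust}\rangle+C_A\langle\ln f_{\rm correl}\rangle_{C_A}+n_fT_R\langle\ln f_{\rm correl}\rangle_{n_f},
\end{equation}
and values for $b=0,1/2,1$ are given in Appendix~A.3 of that reference. Its $R$-dependent $pp$ values apply to the beams in hadron collisions. Its $ee$ values apply to every other leg, including the jets in hadron collisions.

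The prefactor of $\chi_\ell$ in Eq.~\eqref{eq:K} is the rapidity integral $\frac{2C_\ell}{\pi^2}\int_0^{L/(1+b)}d\eta\,\as^2(Qe^{b\eta-L})$. At $b=0$ it reproduces the jet-veto normalisation of Ref.~\cite{BMSZ}.\footnote{In the November 2025 preprint of Ref.~\cite{LTS}, the corresponding prefactor is printed with $\pi$ in place of $1/\beta_0$.}

\end{document}
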